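# Time-optimal multi-mode N00N states in interaction-driven atomtronic circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a global modulation of the interatomic interaction suffices to prepare multi-mode N00N states with prescribed weights and phases, while the hopping $J$ and the well offsets stay static. In a ring of $M$ wells, an explicit waveform works for every even atom number $N$ in a time at most $3(M-1)\hbar/J$, with a rigorous error bound. A variant covers odd $N\ge5$. On any connected circuit of three or more wells, with no cap on the offsets and drive amplitude, we also determine the minimal preparation time as $N\to\infty$. It equals the time needed to bring *one* atom to the least accessible target well with arbitrary time-dependent potentials. For a ring this is $[M/4+O(\sqrt M)]\,\hbar/J$. Local control of the potentials and interactions would not shorten it.

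## I. Introduction.

Superpositions of macroscopically distinct states are a basic resource for quantum sensing. Two-mode N00N states reach the Heisenberg limit for one phase [1], and their multi-mode versions allow several phases to be estimated at once. The best probe for the latter task has unequal weights [2], so one would like to choose each amplitude freely.

Cold atoms in coupled traps are a natural platform, because their interaction can be varied in time. Such a modulation makes tunneling depend on the occupations [3–5] and can produce two-mode N00N states [6]. Compagno, Quesnel, Minguzzi, Amico and Feinberg combined it with static offsets in a ring [7]. They found multi-mode N00N states numerically for even $N\le10$ and up to five wells, after a few hundred $\hbar/J$. The weight on the N00N components reached 90% for four wells and 80% for five, and the relative phases were not controlled.

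Later proposals accelerate the collective tunneling of self-trapped atoms. Modulating the hopping gives three-mode states in times $4.7\times10^2$, $4.8\times10^3$ and $4.3\times10^6\,\hbar/J$ for $N=5,7,9$ [8]. Counterdiabatic driving gives balanced multi-mode states in a star, using a time-dependent bias and complex hopping [9]. Both methods have been applied to vortex modes [10]. Other routes use a multilevel controller [11] or, for GHZ states of qubits, programmable all-to-all couplings [12].

In this work we keep the model and the single control of Ref. [7], and change the offsets and the waveform. This gives any number of modes, arbitrary complex amplitudes and arbitrarily high fidelity, in a time bounded independently of $N$. We then prove a speed limit and show that this one control attains it for large $N$. To our knowledge, neither construction was known. All results are analytical.

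Section II defines the model and its effective Hamiltonians. Section III gives the protocol and the minimal time. Section IV discusses the mechanism and its cost, Section V the readout, and Section VI concludes. The Appendices complete the proofs.

## II. The model and its effective Hamiltonians.

We set $\hbar=1$ and place $N$ bosons on a connected graph of wells $0,\dots,M-1$, with $M\ge3$:

$$H(t)=H_J-\omega\sum_i m_i\hat n_i+U(t)\,Q,\qquad H_J=-J\sum_{(i,j)}a_i^\dagger a_j,\qquad Q=\tfrac12\sum_i\hat n_i(\hat n_i-1).\tag{1}$$

The sum in $H_J$ runs over ordered pairs of linked wells. The $m_i$ are fixed integers, and $m_{ij}=m_i-m_j$. We assume throughout that the $|m_{ij}|$ are nonzero and differ from link to link, as for $m_i=2^i$.

Let $|N_j\rangle$ be the *cluster* state with all atoms in well $j$. The initial state is $|N_0\rangle$ and the target is

$$|\Psi_c\rangle=\sum_jc_j|N_j\rangle,\qquad \sum_j|c_j|^2=1 .$$

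The error is $\varepsilon=\min_\chi\|\Psi(T)-e^{i\chi}\Psi_c\|$, so the fidelity is at least $1-\varepsilon^2$.

Put $\theta(t)=\int_0^tU$. The transformation $\exp(i\omega t\sum_im_i\hat n_i-i\theta Q)$ removes the last two terms of $H(t)$ and leaves

$$\tilde H(t)=-J\sum_{(i,j)}e^{-im_{ij}\omega t}\,a_i^\dagger e^{i\theta(t)(\hat n_i-\hat n_j)}a_j .$$

At multiples of $2\pi/\omega$, this transformation changes the target only by a global phase. If $\theta$ is a $2\pi$-periodic function of $\phi=\omega t$, the average of $\tilde H$ is

$$H_f=-J\sum_{(i,j)}a_i^\dagger f_{ij}(\hat n_i-\hat n_j)\,a_j,\qquad f_{ij}(d)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{-im_{ij}\phi}\int e^{i\theta d}\,p_\phi(d\theta),\tag{2}$$

with $p_\phi$ the point mass at $\theta(\phi)$. A hop $j\to i$ from occupations $n_i,n_j$ has $d=n_i-n_j+1$. Since $f_{ji}(-d)=f_{ij}(d)^*$, we specify one orientation of each link.

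We call $f$ *admissible* if it has the form (2) for some probability measures $p_\phi$. For a function $f(d)=\int e^{i\theta d}\nu(d\theta)$, let $\|f\|$ be the least total variation of such a complex measure $\nu$. Appendix A proves two facts.

**(F1)** At fixed $N$, Eq. (1) reproduces any finite sequence of evolutions under admissible $H_f$ to any accuracy, in no more time, with bounded $U(t)$ and large enough $\omega$.

**(F2)** The admissible set is convex. It contains every $f$ with $f_{ij}(0)=0$ on all links and $\sum_{\rm links}\|f_{ij}\|\le\frac12$.

## III. Collective transport of $N$ atoms.

### A two-mode beam splitter for clusters.

For a link $(i,j)$, define

$$R_\beta=\exp\!\big[i\beta(e^{-i\gamma}a_i^\dagger a_j+{\rm H.c.})\big],\qquad K_\xi=e^{i\xi/2}\Big[\cos\frac\xi2-i\sin\frac\xi2\,(-1)^{\hat n_i}\Big].$$

The operator $K_\xi$ equals $1$ for even $n_i$ and $e^{i\xi}$ for odd $n_i$. Such parity-dependent phases are the mechanism of Kerr and collective-spin cat states [13]. Because $R_\beta(-1)^{\hat n_i}R_\beta=(-1)^{\hat n_i}$, we have for every $N$

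$$R_\beta\,\big(K_\xi R_\beta K_\xi^\dagger\big)|N_j\rangle=e^{i\xi/2}\Big[\cos\frac\xi2\,R_{2\beta}-i\sin\frac\xi2\Big]|N_j\rangle .\tag{3}$$

Moreover $R_{\pi/2}|N_j\rangle=(ie^{-i\gamma})^N|N_i\rangle$. At $\beta=\pi/4$, Eq. (3) therefore splits the cluster with any ratio and any relative phase.

Both factors in Eq. (3) can be generated by $U(t)$ alone. Choose $a\in[0,\pi/2]$ and $\sigma=\pm1$, and define a $2\pi$-periodic staircase by

$$S(u)=\begin{cases}\pi/2,&|u|<a,\\ (1-\sigma)\pi/2,&a<|u|<\pi/2,\end{cases}\qquad S(u+\pi)=S(u)+\sigma\pi\quad(|u|<\pi/2).$$

Take $\theta(t)=S(m_{ij}\omega t-\gamma)$. Equation (2) gives $f_{ij}(d)=0$ for even $d$ and

$$f_{ij}(d)=\frac2\pi\,e^{-i\gamma}\big[\sigma(1-\sin a)+i^d\sin a\big]\qquad(d\text{ odd}).\tag{4}$$

The drive contains only harmonics of $m_{ij}\omega$. Call the offsets *nonresonant* if the $|m_{ij}|$ of one link never divides that of another. Then $f$ vanishes on all other links, and clusters in other wells are unaffected. An example for $M=3$ is $m=(0,2,5)$, and Appendix A gives one for every ring.

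Let $N$ be even, with $n$ atoms in well $i$ and $N-n$ in well $j$. Then $d=2n-N+1$ is odd and $i^d=i(-1)^{N/2}(-1)^n$. Hence

$$f_{ij}=\lambda\,e^{-i\gamma}e^{i\xi(-1)^n},\qquad \lambda e^{i\xi}=\frac2\pi\big[\sigma(1-\sin a)+i(-1)^{N/2}\sin a\big].$$

Here $\lambda\ge\sqrt2/\pi$, and $|\xi|$ can take any value in $[0,\pi]$. The factor $e^{i\xi(-1)^n}$ is exactly what conjugation by $K_\xi$ attaches to the hop $n\to n+1$. The averaged propagator is thus $K_\xi R_{J\lambda t}K_\xi^\dagger$.

We run this waveform for a time $\pi/(4J\lambda)$. We then run the square wave $a=0$, $\sigma=1$ for a time $\pi^2/(8J)$. This realizes Eq. (3) at $\beta=\pi/4$ in a time at most $(1+\sqrt2)\pi^2/(8J)<3/J$.

### Any number of modes.

In a ring, apply the splitter to the links $0\to1,\ 1\to2,\dots,\ M-2\to M-1$ in turn. At the step leaving well $j$, choose

$$\sin^2(\xi_j/2)=|c_j|^2\Big/\sum_{l\ge j}|c_l|^2,$$

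and stop if no amplitude remains. This leaves weight $|c_j|^2$ in well $j$. The delay $\gamma_j$ sets the phase passed on to well $j+1$, so the relative phases can be fixed one after another.

Appendix A bounds the errors caused by finite $\omega$ and by ramps of finite slope. Appendix B treats odd $N$. Together they give the following.

***Result 1.*** *Consider a ring with nonresonant offsets and any target $\Psi_c$, and let $\Delta=\omega\max_{\rm links}|m_{ij}|$. For every even $N\ge2$, a drive with $U(t)\in\{0,\pm U_{\max}\}$ achieves*

$$T\le\frac{3(M-1)}J,\qquad \varepsilon\le(M-1)\Big(82\,\frac{N^2J}{\omega}+36\,\frac{N\Delta}{U_{\max}}\Big).\tag{5}$$

*For every odd $N\ge5$, any $\varepsilon>0$ is achieved in a time $T\le16(M-1)/J$, provided $\omega$ and the drive amplitude are large enough.*

A five-mode state thus takes at most $12/J$ for every even $N$. The same waveform gives the same weights for all even $N$, and only the phases depend on $N$. The closing link is never used, so the even-$N$ protocol also works in an open chain, where the drive of Ref. [7] gave only two-mode states.

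### The minimal time.

Consider a *single* atom on the same graph, with hopping $J$ and arbitrary time-dependent on-site potentials. Let $p_b(T)$ be the supremum of the probability of moving it from well $0$ to well $b$ in time $T$. Define

$$\tau_b=\inf\{T:p_b(T)=1\},\qquad \tau=\max_{b:\,c_b\ne0}\tau_b .$$

***Result 2.*** *Let $|N_0\rangle$ evolve under $H_J+V(t)$, where $V(t)$ is integrable in time and diagonal in the Fock basis. For every $0<r<1$,*

$$|\langle N_b|\Psi(T)\rangle|^2\le r^{2-2M}\left[\frac{(\sqrt{p_b(T)}+r)^2}{1-r^2}\right]^N .\tag{6}$$

This covers arbitrary local potentials and density interactions, and is proved in Appendix C. Light-cone bounds on macroscopic transport are known, including bounds exponentially small in $N$ [14]. Equation (6) concerns only complete transfer, but it gives the exact exponent on each finite graph: $r$ can be arbitrarily small, and independent atoms approach $p_b^N$.

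Let $T_N(\varepsilon)$ be the infimum of the times in which Eq. (1) reaches $\Psi_c$ with error at most $\varepsilon$, over all $\omega$ and $U(t)$.

***Result 3.*** *For every connected graph with $M\ge3$, every target $\Psi_c$, and $0<\varepsilon<\min_{c_b\neq0}|c_b|$,*

$$\lim_{N\to\infty}T_N(\varepsilon)=\tau .\tag{7}$$

*For a ring with all $c_j\neq0$, and $L=\lfloor M/2\rfloor$,*

$$\frac{L}{2J}\le\tau\le e^{1/(2\sqrt L)}\,\frac{L+\pi^2\sqrt L}{2J}.\tag{8}$$

The lower bound in Eq. (7) follows from Eq. (6). Indeed, if $T<\tau_b$, a small $r$ makes the bracket less than one, and the fidelity is at most $1-|c_b|^2+o(1)$. This is uniform over shorter times, since $p_b$ is nondecreasing (Appendix C). Appendix D proves the upper bound.

Appendix E proves Eq. (8). It also shows that, for a balanced target, a time linear in $M$ is necessary at every $N$.

## IV. Discussion.

### Why one control is enough.

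In Ref. [7], atoms leave the source in pairs, at second order in $J$, with amplitudes that vary with the occupations. The staircase acts at first order, and the modulus in Eq. (4) is the same for every odd $d$. Bosonic enhancement is therefore retained during the whole transfer, and the time does not grow with $N$.

Result 3 uses a further property. On a condensate with fractional populations $\rho_i$, an interaction pulse $\theta=g/N$ imprints phases $-g\rho_i$. For generic populations, the single number $g$ can approximate any pattern of phases, in all branches of a superposition at once. A weak additional modulation removes the accompanying squeezing. Each branch then follows its own optimal one-atom route, and all branches travel simultaneously.

### The resources required.

With the offsets of Appendix A, $\Delta<8M\omega$. By Eq. (5), it suffices to take $\omega/J$ of order $MN^2/\varepsilon$ and $U_{\max}/J$ of order $M^3N^3/\varepsilon^2$. The time is therefore polynomial in $N$ and $M$ even in units of $1/U_{\max}$.

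These sufficient values come from worst-case norm bounds. They are much larger than the parameters of Refs. [7–9], so our comparison of times is at equal $J$, not at equal drive strength. The single-band model also requires all drive scales to stay below the band gap, and we do not include losses.

Result 3 is asymptotic at fixed $M$ and gives no rate of convergence. Result 1 does not cover $N=3$, for the reason given in Appendix B.

## V. Readout by reversal.

The shift $\gamma\to\gamma+\pi$ changes the sign of $H_f$ in Eq. (4). Running the stages in reverse order with this shift therefore inverts the even-$N$ protocol. The probability of then finding all atoms in well $0$ equals the fidelity of the input with $\Psi_c$, up to errors of the order of Eq. (5).

For a balanced target, this probability is $1$ for the N00N state and $1/M$ for the corresponding incoherent mixture. Two-body correlations cannot distinguish the two when $N>2$. If single-atom phases $\varphi_j$ are imprinted before the reversal, the signal is $\big|\sum_j|c_j|^2e^{iN\varphi_j}\big|^2$.

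## VI. Conclusions.

A static circuit with one global interaction control can prepare any multi-mode N00N state, for even $N$ and for odd $N\ge5$, in a time bounded independently of $N$. For many atoms, its minimal time coincides with that of a one-atom transfer problem. Finding the smallest offsets and drive amplitudes compatible with this time remains open.

## Appendix A: Averaging and error bounds.

*Averaging.* Over one period $P=2\pi/\omega$, the propagators of $\tilde H$ and of $H_f$ each differ from $1-iPH_f$ by at most $(P\|H_J\|)^2/2$. Over a whole number of periods, of total duration $t$, they therefore differ by at most

$$2\pi t\,\|H_J\|^2/\omega.\tag{A1}$$

*Proof of (F1).* Only the finitely many values $|d|<N$ matter. Divide $[0,2\pi]$ into short cells, and approximate the average of $p_\phi$ in each cell by finitely many point masses. Let $\theta(\phi)$ stay at each of these points for the corresponding fraction of the cell. Replace the jumps by short ramps, with $\theta(0)=\theta(2\pi)=0$. This approximates $f$ arbitrarily well. Now round each duration down to whole periods and use (A1) with $\omega\to\infty$.

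*Proof of (F2).* Convexity is immediate from Eq. (2). Let $\nu_{ij}$ represent $f_{ij}$ with total variation $\|f_{ij}\|$, and set

$$p_\phi=2\sum_{\rm links}\Big[|\nu_{ij}|+{\rm Re}\big(e^{im_{ij}\phi}\nu_{ij}\big)\Big]+\Big(1-2\sum_{\rm links}\|f_{ij}\|\Big)\delta_0 .$$

This measure is nonnegative. Its mass is one because $\int d\nu_{ij}=f_{ij}(0)=0$. Since the $|m_{ij}|$ are distinct and nonzero, its $m_{ij}$-th harmonic is $\nu_{ij}$.

*Proof of Eq. (5).* In a ring, $\|H_J\|\le2NJ$. There are three errors.

1. Rounding the $2(M-1)$ stages down to whole periods costs at most $4\pi(M-1)NJ/\omega$, since $\|H_f\|\le NJ$.
2. Averaging costs at most $24\pi(M-1)N^2J/\omega$, by (A1).
3. Let the actual $\theta$ move towards the staircase at rate $U_{\max}$ whenever the two differ. The staircase has total variation $4\pi$ per period of $S$, and jumps by at most $2\pi$ at the start of each nonempty stage. Its total variation is thus at most $3\Delta T$. The two functions differ for a time at most $3\Delta T/U_{\max}$, during which $\tilde H$ changes by at most $4NJ$. This costs at most $36(M-1)N\Delta/U_{\max}$.

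Adding these, with $N\ge2$ and $26\pi<82$, gives Eq. (5).

*Nonresonant offsets for a ring.* Take $m_0=0$ and $m_k-m_{k-1}=2(-1)^k(M+k)$ for $1\le k\le M-2$. Then $m_{M-2}$ is even and $0<|m_{M-2}|\le4M-4$. Let $m_{M-1}-m_{M-2}$ have modulus $4M-1$ and the sign of $m_{M-2}$.

These $M-1$ link values are distinct and have ratios below $2$. The value on the closing link is odd and lies strictly between $4M-1$ and $2(4M-1)$. Hence no link value divides another.

## Appendix B: Odd atom numbers.

We move atoms one at a time, as Tichy *et al.* did with a controlled tilt [15]. By (F2), the choice $f_{ij}(d)=\frac12e^{-i\gamma}\delta_{d,d_0}$ on one link is admissible for $d_0\neq0$. It couples Fock states in disjoint pairs. A complete hop $j\to i$ takes the time

$$\frac{\pi}{J\sqrt{n_j(n_i+1)}} .\tag{B1}$$

Among cluster states, this pulse affects only $|N_j\rangle$ if $d_0=1-N$, only $|N_i\rangle$ if $d_0=N-1$, and none otherwise.

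Let $N=2k+1$ with $k\ge2$, and suppose $|N_i\rangle$ has no amplitude yet. A partial pulse with $d_0=1-N$ takes any chosen amplitude out of $|N_j\rangle$. Complete pulses with $d_0=3-N,\dots,N-1$ carry it to $|N_i\rangle$, with one exception. The middle hop, from $(n_j,n_i)=(k+1,k)$, has $d=0$, and Eq. (2) forces $f_{ij}(0)=0$.

We bypass this hop through the other neighbor $l$ of well $j$:

$$(n_l,n_j,n_i):\quad(0,k+1,k)\to(1,k,k)\to(1,k-1,k+1)\to(0,k,k+1).$$

The three hops have $d=-k$, $1$ and $k-1$. For $k\geq2$ these are nonzero and smaller than $N-1$ in modulus, so they leave the other clusters untouched. For $N=3$ the last value vanishes and this bypass fails.

By convexity, $\sum_{n=1}^N[n(N+1-n)]^{-1/2}\le\int_0^{N+1}[x(N+1-x)]^{-1/2}dx=\pi$. The time per link is thus at most

$$\frac\pi J\Big(\pi+\frac1{\sqrt3}+\frac1{\sqrt6}+\frac1{\sqrt2}\Big)<\frac{16}J .$$

The cascade of Section III and (F1) complete the proof of Result 1.

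## Appendix C: The speed limit.

*The one-atom problem.* Let $h$ be the one-atom hopping matrix and $e_j$ the state localized in well $j$. A gauge transformation turns the potentials into hopping phases, $h^\alpha_{ij}=h_{ij}e^{i(\alpha_i-\alpha_j)}$, with $\alpha(t)$ arbitrary. By Trotter's formula, $p_b(T)$ is unchanged if we allow all Hamiltonians in the convex hull $\mathcal K$ of the $h^\alpha$.

Averaging over phases shows that $\mathcal K$ contains $0$, so $p_b$ is nondecreasing. It also contains every Hamiltonian with a single active link of amplitude at most $J$.

*Proof of Result 2.* At fixed $N$, the propagator is a limit of products

$$V_Ke^{-iH_J\delta}\cdots V_1e^{-iH_J\delta}V_0,\qquad\delta=T/K,$$

with $V_k$ unitary and diagonal in the Fock basis. It suffices to treat such a product.

For a unit vector $z\in\mathbb C^M$, let $|z;N\rangle=(\sum_iz_ia_i^\dagger)^N|{\rm vac}\rangle/\sqrt{N!}$. Start from the cap $\Omega_K=\{z:|z_b|^2\ge1-r^2\}$. Going backwards, let $\Omega_{k-1}$ consist of all vectors obtained from $e^{ih\delta}\Omega_k$ by changing the phases of their components. With $dz$ the normalized measure on the sphere, put

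$$A_k=\int_{\Omega_k}|z;N\rangle\langle z;N|\,dz .$$

Each $A_k$ is positive and commutes with all the $\hat n_i$. It is therefore diagonal in the Fock basis and commutes with $V_k$. Also $e^{iH_J\delta}|z;N\rangle=|e^{ih\delta}z;N\rangle$, which gives $e^{iH_J\delta}A_ke^{-iH_J\delta}\le A_{k-1}$. Iterating,

$$|\langle N_b|\Psi(T)\rangle|^2\,\langle N_b|A_K|N_b\rangle\le\langle\Psi(T)|A_K|\Psi(T)\rangle\le\langle N_0|A_0|N_0\rangle .$$

The cap has measure $r^{2M-2}$, so $\langle N_b|A_K|N_b\rangle\ge r^{2M-2}(1-r^2)^N$.

If $z\in\Omega_0$, some one-atom evolution $O$ of duration $T$, made of free hopping and phase kicks, takes $z$ into the cap. Kicks are limits of potentials, so $|\langle e_b|Oe_0\rangle|^2\le p_b(T)$. Therefore $|z_0|=|\langle Oe_0|Oz\rangle|\le\sqrt{p_b(T)}+r$, and $\langle N_0|A_0|N_0\rangle\le(\sqrt{p_b(T)}+r)^{2N}$. Equation (6) follows.

## Appendix D: Reaching the speed limit.

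By (F1), we may work with admissible $H_f$. We use superpositions of condensates $|\psi^b;N\rangle$, with one *branch* for each $b$ such that $c_b\ne0$. Write $\rho_i^b=|\psi_i^b|^2$ for the populations and $x^b_{ij}=\rho^b_i-\rho^b_j$ for the imbalances.

A *configuration* $X$ is the list of all populations. It is *interior* if they are all positive. It is *separated* if, on each link, the branches that populate either end have nonzero and pairwise different imbalances.

### Linear motion of each branch.

Take $f_{ij}(d)=F_{ij}(d/N)$ with $F$ independent of $N$. Let $\psi^b(t)$ evolve with one-atom hopping amplitudes $-Jz^b_{ij}$. Suppose that $F_{ij}=z^b_{ij}$ on a neighborhood of all values taken by $x^b_{ij}(t)$ during a closed time interval. We call such an interval a *step*.

During a step, $H_f$ and the linear Hamiltonian of branch $b$ both have norm $O(N)$. For some $\eta'>0$ and large $N$, they act identically on Fock states with all $|n_i/N-\rho^b_i|\le\eta'$. By Hoeffding's inequality, the other Fock states have weight at most $2Me^{-2\eta'^2N}$ in the condensate. Duhamel's formula then shows that each branch follows $|\psi^b(t);N\rangle$ with exponentially small error. By linearity, so does their superposition, for any fixed finite sequence of steps.

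Fix a smooth function $w$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The norm of $w((x-x_0)/\eta)$ equals $\|w\|$, and sampling at $x=d/N$ does not increase it. Put $\zeta=1/(4\|w\|)$. By (F2), a window $z\,w((x-x_0)/\eta)$ on one link is admissible if $|z|=\zeta$ and its support avoids $0$.

Finitely many such windows produce a *slow move*: a rotation of $(|\psi^b_i|,|\psi^b_j|)$ in either direction at angular speed $\zeta J$, with everything else at rest. The phase of $z$ is matched to that of $\psi_i^b\psi_j^{b*}$. The move is available as long as $x^b_{ij}$ avoids $0$ and the other branches' imbalances on that link.

### Splitting and gathering.

Let well $1$ be a neighbor of well $0$. On this link take

$$f_{10}(d)=\zeta\,w\Big(\frac{d/N+1}{\eta}\Big)\big[\cos\xi+i\sin\xi\;e^{i\pi(d+N-1)/2}\big],\qquad\eta<\tfrac12 .$$

Its norm is at most $\sqrt2/4$, so it is admissible. With all atoms on this link, the bracket equals $e^{i\xi(-1)^{n_1}}$ for either parity of $N$. Run it for a time $\beta/(\zeta J)$, and then for the same time with $\xi=0$. Choose $\beta$ small enough that $1-\cos4\beta<\eta$.

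Since $K_\xi$ does not change Fock probabilities, the concentration estimate above applies, and we obtain Eq. (3). A branch $R_{2\beta}|N_0\rangle$ of any chosen weight is split off. Repeat with successively smaller $\eta$ and $\beta$, so that earlier branches lie outside the window, and use $\xi=0$ for the last branch. In an arbitrarily short time, this gives a separated configuration whose branches have amplitudes of modulus $|c_b|$.

In a separated configuration, a sufficiently small slow move from an occupied well to an empty neighbor preserves separation. Indeed, the existing imbalances stay nonzero and distinct, and those on newly populated links are nonzero and smaller in modulus than all the existing ones. Repeating such moves leads to a separated interior configuration $X_{\rm in}$ in an arbitrarily short time.

The configuration $\psi^b=e_b$ is also separated. In the same way it leads to a separated interior configuration $X_{\rm out}$. Reversing these moves gathers $X_{\rm out}$ into the clusters $|N_b\rangle$, whatever the phases of the $\psi^b_i$.

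### The time between configurations.

For separated interior $X$ and $Y$, let $D(X,Y)$ be the infimum of the durations of step sequences leading from $X$ to $Y$, in the worst case over the initial phases. It obeys the triangle inequality. We claim that on each compact convex interior set,

$$D(X,Y)\le C\,|X-Y|.\tag{D1}$$

The nonseparated configurations form finitely many hyperplanes, each associated with one link. Away from them, a small displacement is a sum of transfers along a spanning tree. Slow moves realize it in a time at most proportional to its length.

Join $X$ to $Y$ by a polygonal path of length at most $2|X-Y|$ that crosses the hyperplanes transversally and one at a time. At a crossing only one link is blocked. Since $M\ge3$, another link shares a well with it. A slow move on that link, in one of the branches involved, crosses the hyperplane in an arbitrarily short time. This proves (D1).

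It follows that $D$ extends to a locally Lipschitz function on all interior pairs, and the extension obeys the triangle inequality.

### Motion at full speed.

Under $h^\alpha$, the populations of a positive real vector change with velocity

$$v_i(\rho,\alpha)=-2J\sum_{j\text{ linked to }i}\sqrt{\rho_i\rho_j}\,\sin(\alpha_i-\alpha_j).$$

For a complex vector, its phases are absorbed into $\alpha$. Call an interior $X$ *generic* if the numbers $\rho^b_i-\rho^b_0$, for all $b$ and $i\neq0$, are linearly independent over the rationals. We claim that for generic $X$ and independently chosen $\alpha^b$,

$$D\big(X,X+\delta\,v(X,\alpha)\big)\le\delta+o(\delta).\tag{D2}$$

Kronecker's theorem states that a line with rationally independent direction components is dense in the torus [16]. Hence, given $\kappa>0$, there is a piecewise constant $g(\phi)$ with

$$\big|e^{-im_{ij}\phi+ig(\phi)x^b_{ij}}-e^{i(\alpha^b_i-\alpha^b_j)}\big|\le\kappa$$

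for all $\phi$, links and branches. By compactness of the torus, we can require $|g|\le G$ with $G$ independent of $\alpha$. The drive $\theta=g(\phi)/N$ gives the admissible functions

$$F_{ij}(x)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{-im_{ij}\phi+ig(\phi)x}.$$

These have nearly the required values at $x^b_{ij}$, but they are not constant nearby. We flatten them by Wiener's localization argument [16], adding

$$E_{ij}(x)=\sum_b\big[F_{ij}(x^b_{ij})-F_{ij}(x)\big]\,w\Big(\frac{x-x^b_{ij}}\eta\Big).$$

A generic configuration is separated. For small $\eta$, the windows on each link are therefore disjoint and avoid $0$. Each term has norm at most $\sup_{|g|\le G}\|(e^{ig\eta y}-1)w(y)\|$. This tends to zero with $\eta$, because translation of the Fourier transform of $w$ is continuous in $L^1$.

For small $\eta$, (F2) thus makes $(1-\kappa)E/\kappa$ admissible. Its convex combination with $F$, namely $(1-\kappa)(F+E)$, is admissible too. This function is constant near each $x^b_{ij}$, with a value within $2\kappa$ of $e^{i(\alpha^b_i-\alpha^b_j)}$.

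A step of short duration $\delta$ then ends at $X+\delta v+O(\kappa\delta+\delta^2)$, uniformly in the initial phases. Equation (D1) corrects the remainder. Since $\kappa$ is arbitrary, (D2) follows.

Now let $X(t)$, $0\le t\le T_1$, be a piecewise smooth interior curve with $\dot X=v(X,\alpha(t))$. By Fubini's theorem, for almost every small shift $Y$, the point $X(t)+Y$ is generic for almost every $t$. The function $t\mapsto D(X(0)+Y,X(t)+Y)$ is Lipschitz. By (D1) and (D2), its derivative is at most $1+O(|Y|)$ almost everywhere. Integrating and letting $Y\to0$ gives

$$D\big(X(0),X(T_1)\big)\le T_1.\tag{D3}$$

### Completing the protocol.

Fix $T'>\tau$. Let $s$ be the arbitrarily small total time spent in reaching $X_{\rm in}$ and in gathering $X_{\rm out}$. For each branch $b$, consider the following one-atom route with controls in $\mathcal K$:

1. Undo its initial rotations, returning to $e_0$.
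2. Move arbitrarily close to $e_b$ in time $T'$.
3. Spread from $e_b$ to its populations in $X_{\rm out}$.

Pad all routes to the duration $T'+s$, and approximate them by piecewise constant $h^\alpha$. The initial vectors for which some component vanishes along a route form a null set, because vanishing imposes two real conditions and time supplies only one parameter. A small perturbation therefore gives an interior curve with endpoints arbitrarily close to $X_{\rm in}$ and $X_{\rm out}$. By (D3) and continuity, $D(X_{\rm in},X_{\rm out})\le T'+s$.

We have thus reached $\sum_b|c_b|e^{i\chi_b}|N_b\rangle$, with known phases $\chi_b$, in a time arbitrarily close to $T'+2s$. The error vanishes as $N\to\infty$.

Finally, two complete pulses with $d_0=1-N$ and different $\gamma$ multiply one cluster state by any chosen phase and leave the others unchanged. By (B1), correcting all phases takes at most $2\pi M/(J\sqrt N)$. Hence $\limsup_NT_N(\varepsilon)\le\tau$, which proves Eq. (7).

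## Appendix E: Transfer times in a ring.

A one-atom time linear in the distance is familiar from numerical optimal control [17]. We derive the bounds needed here.

*Lower bounds.* Let $\ell_j$ be the distance from well $0$ to well $j$, and $\hat\ell=\sum_j\ell_j\hat n_j/N$. The one-atom matrix $[h,\ell]$ has at most two nonzero entries per row, each of modulus at most $J$. Hence $|d\langle\hat\ell\rangle/dt|\le2J$ for every $N$ and every diagonal control.

For $N=1$ this gives $\tau\ge L/(2J)$. For a balanced target, $\langle\hat\ell\rangle\ge(M^2-1)/(4M)$, and an error $\varepsilon$ changes this mean by at most $\varepsilon M$. So for every $N$,

$$T\ge\frac1{2J}\Big(\frac{M^2-1}{4M}-\varepsilon M\Big).$$

*Upper bound.* Consider the path $0,\dots,\ell$ with $1\le\ell\le L$. Choose the phase differences along it independently, and give the other wells independent uniform phases. Averaging shows that $\mathcal K$ contains every Hamiltonian on this path with amplitudes at most $J$.

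For positive real vectors and imaginary amplitudes, the sums $\Gamma_k=\sum_{l\ge k}\rho_l$ can therefore follow any curve with $|\dot\Gamma_k|\le2J\sqrt{\rho_{k-1}\rho_k}$.

Let $q$ be the centered Gaussian density of variance $\Sigma$. Take $\Gamma_k=\int_k^\infty q(x-y(t))\,dx$ for $1\le k\le\ell$. Then $\dot\Gamma_k=\dot y\,q(k-y)$, and $\rho_k\ge\int_k^{k+1}q(x-y)\,dx$ for $0\le k\le\ell$. For $|u|\le1$ we have $q(x+u)\ge q(x)e^{-1/(2\Sigma)}e^{-xu/\Sigma}$. Consequently

$$\sqrt{\rho_{k-1}\rho_k}\ge q(k-y)\,e^{-1/(2\Sigma)}\,\frac{\sinh\Lambda_k}{\Lambda_k},\qquad\Lambda_k=\frac{|k-y|}{2\Sigma}.$$

The center may thus move at speed $2Je^{-1/(2\Sigma)}\sinh\Lambda/\Lambda$, where $\Lambda={\rm dist}(y,[1,\ell])/(2\Sigma)$. Since $\int_0^\infty\Lambda\,d\Lambda/\sinh\Lambda=\pi^2/4$, it travels from $-\infty$ to $+\infty$ in the time

$$e^{1/(2\Sigma)}\,\frac{\ell-1+\pi^2\Sigma}{2J}.$$

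The two limits are $e_0$ and $e_\ell$, so truncating the motion gives a transfer probability arbitrarily close to one. Setting $\Sigma=\sqrt L$ proves Eq. (8).
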